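\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Lie}{Lie}

\title{Existential Closedness for Covering Maps of Algebraic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q\colon\Omega\to S$ be a possibly ramified Galois covering of a quasi-projective variety, and let $z\colon\Omega\to\C^N$ be a holomorphic map whose image has Zariski closure $Z$. We show that every algebraic variety $V\subset Z\times S$ dominating $Z$ contains a Zariski dense set of points $(z(x),q(x))$ in each of three cases: $z$ is bounded; $S$ is projective and $z$ grows subexponentially; $z$ consists of iterated integrals of logarithmic forms. This settles the dominant case of the existential closedness problem for the moduli space of curves and for all semiabelian varieties.
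\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a connected complex manifold of dimension $n\geq1$, and let $\Gamma$ be a group acting on it holomorphically and properly discontinuously. We assume that the complex space
\[S:=\Gamma\backslash\Omega\]
is a quasi-projective variety, and we write $q\colon\Omega\to S$ for the quotient map. To put algebraic coordinates on $\Omega$, we fix a holomorphic map $z\colon\Omega\to\C^N$. The Zariski closure $Z$ of $z(\Omega)$ is an irreducible affine variety. Set
\[E:=\{(z(x),q(x)):x\in\Omega\}\subset Z\times S.\]
When $z$ is the inclusion of a domain in $\C^n$, this is the graph of $q$.

The \emph{existential closedness problem} asks which algebraic varieties $V\subset Z\times S$ meet $E$ in a Zariski dense subset of $V$. Call $V$ \emph{dominant} if it is irreducible and the projection $\pi\colon V\to Z$ has Zariski dense image. For dominant varieties, density is known when $S$ is a torus, an abelian variety, a product of the two, or a Shimura variety. In all these cases $\Omega$ is homogeneous and $\Gamma$ acts algebraically on $Z$. Our first result needs neither property.

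\begin{thm}\label{thm:bounded}
Suppose that $z$ is bounded, and let $V\subset Z\times S$ be dominant. Then $V\cap E$ is Zariski dense in $V$. Moreover, there is a dense Zariski open set $V_0\subset V$ such that the Euclidean closure of $V\cap E$ contains all points of $V_0$ lying over the Shilov boundary of $\overline{z(\Omega)}$.
\end{thm}

The main new example is the moduli space of curves. For $g\geq2$, the Bers embedding realizes the Teichm\"uller space $\mathcal T_g$ as a bounded domain in $\C^{3g-3}$, and its quotient by the mapping class group is $\mathcal M_g$ \cite{IT92}.

\begin{cor}\label{cor:teich}
Every irreducible variety $V\subset\C^{3g-3}\times\mathcal M_g$ that dominates $\C^{3g-3}$ meets the graph of $\mathcal T_g\to\mathcal M_g$ in a Zariski dense subset of $V$.
\end{cor}

For compact quotients of bounded domains we can also allow automorphic forms of nonzero weight in the equations; see Corollary \ref{cor:forms}.

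\subsection{Unbounded coordinates}
Some restriction on $z$ is necessary: take $\Omega=S=\C$, $z=\mathrm{id}$ and $V=\{(\zeta,\zeta+1)\}$. Our other two results replace boundedness by the following conditions. Fix a point $o\in\Omega$.

\begin{defn}
Suppose that $S$ is projective, and let $d$ be the distance of a $\Gamma$-invariant Hermitian metric on $\Omega$. A holomorphic map $F\colon\Omega\to\C^r$ is \emph{subexponential} if $\|F(x)\|=O(e^{\varepsilon d(o,x)})$ for every $\varepsilon>0$. This does not depend on the metric.
\end{defn}

\begin{thm}\label{thm:subexp}
If $S$ is projective and $z$ is subexponential, then $V\cap E$ is Zariski dense in $V$ for every dominant $V\subset Z\times S$.
\end{thm}

Exponential growth cannot be allowed. For every $\varepsilon>0$, the conclusion fails on some closed hyperbolic surface for a map of growth $O(e^{\varepsilon d(o,x)})$; see Example \ref{ex:sharp}.

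\begin{defn}
Suppose that $S$ is smooth and that $q$ is its universal covering. Let $\overline S$ be a smooth projective compactification whose boundary $D$ has simple normal crossings. Let $\omega$ be a strictly upper triangular $r\times r$ matrix of $1$-forms on $\overline S$, holomorphic on $S$ and with at most logarithmic poles along $D$, such that $d\omega+\omega\wedge\omega=0$. The solution $z\colon\Omega\to\C^{r\times r}$ of
\[dz=z\cdot q^*\omega,\qquad z(o)=I,\]
is called a \emph{logarithmic iterated integral}.
\end{defn}

\begin{thm}\label{thm:iterated}
If $z$ is a logarithmic iterated integral, then $V\cap E$ is Zariski dense in $V$ for every dominant $V\subset Z\times S$.
\end{thm}

\begin{cor}\label{cor:semiabelian}
Let $G$ be a complex semiabelian variety. Every irreducible variety $V\subset\Lie(G)\times G$ that dominates $\Lie(G)$ meets the graph of $\exp_G$ in a Zariski dense subset of $V$.
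\end{cor}

\subsection{Background on existential closedness}
The problem originates with Zilber \cite{Zil05}, whose conjecture for the complex exponential is still open. Brownawell and Masser proved its dominant case \cite{BM17}, and further cases appear in \cite{Gal23,MM23}. Aslanyan, Kirby and Mantova proved the dominant case for abelian and split semiabelian varieties \cite{AKM23}. The non-split case is recorded as missing in \cite{EZ21}, and Corollary \ref{cor:semiabelian} supplies it. For the $j$-function, the dominant case is due to Eterovi\'c and Herrero \cite{EH21}, and Aslanyan has recently proved the full conjecture on $\C\setminus\R$ \cite{Asl26}. Eterovi\'c and Zhao proved the dominant case for Shimura varieties \cite{EZ21}. Theorems \ref{thm:bounded}, \ref{thm:subexp} and \ref{thm:iterated} contain the known density statements for dominant varieties over Shimura varieties, abelian varieties and tori, respectively. We make no claim about varieties that are not dominant.

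From \cite{EH21,EZ21} we take the technique of shrinking a ball towards a boundary point by elements of $\Gamma$ and then applying Rouch\'e's theorem. The role of the Shilov boundary was identified in \cite{EZ21}, where the shrinking sequences come from the structure theory of symmetric domains and their lattices. We obtain them from the maximum principle, through an argument that Lin used to study Liouville coverings \cite{Lin88}; see also \cite{LS84}. The proof of Theorem \ref{thm:iterated} looks for solutions near distant lattice points in a general direction, as do \cite{BM17,AKM23}.

\subsection{Structure of the article}
Section \ref{sec:prelim} contains examples and a reduction to finite correspondences. Section \ref{sec:boundary} produces sequences in $\Gamma$ along which $z$ becomes constant. We use them in Section \ref{sec:proofs} to prove Theorems \ref{thm:bounded} and \ref{thm:subexp}. Theorem \ref{thm:iterated} is proved in Section \ref{sec:iterated}.

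\section{Covering Maps and Algebraic Correspondences}\label{sec:prelim}

\subsection{Examples}

\begin{exmp}
Let $f_1,\dots,f_{3g-3}$ be algebraically independent rational functions on $\mathcal M_g$, and let $R_1,\dots,R_{3g-3}$ be algebraically independent rational functions on $\C^{3g-3}$. By Corollary \ref{cor:teich}, the solutions $x\in\mathcal T_g$ of the system $f_i(q(x))=R_i(x)$ are Zariski dense in $\C^{3g-3}$.

One may also take $z$ to be the period matrix of a marked curve, in the bounded realization of the Siegel space. This map is not injective, and for $g\geq4$ its image is not open.
\end{exmp}

\begin{exmp}
Griffiths showed that every point of a smooth quasi-projective variety has a Zariski open neighborhood whose universal cover is biholomorphic to a bounded domain \cite{Gri71}. So Theorem \ref{thm:bounded} applies to a uniformization in every birational class.
\end{exmp}

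\begin{exmp}
On an abelian variety, Theorem \ref{thm:subexp} allows the coordinates of $z$ to be arbitrary entire functions of exponential type zero on the Lie algebra.

On $S=(\PP^1\setminus\{0,1,\infty\})^n$, take $\omega$ block diagonal, with $i$-th block of size $3$ having superdiagonal $(ds_i/(1-s_i),\,ds_i/s_i)$ and no other nonzero entries. Theorem \ref{thm:iterated} shows that, for nonconstant rational functions $R_i$, the system $s_i=R_i(\mathrm{Li}_2(s_1),\dots,\mathrm{Li}_2(s_n))$ has solutions on suitable branches of the dilogarithm.
\end{exmp}

\begin{exmp}\label{ex:sharp}
Let $S$ be a hyperelliptic curve of genus $g\geq2$, let $h\colon S\to\PP^1$ have degree two, and let $\Omega$ be the unit disk with its metric of curvature $-1$. Choose a holomorphic $1$-form $\alpha$ with divisor $(g-1)h^*(\infty)$. We can write $q^*\alpha=f_0^{g-1}dx$ with $f_0$ holomorphic. Then $f_1:=(h\circ q)f_0$ is holomorphic and has no zero in common with $f_0$. Put $z=(f_0,f_1)$.

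The forms $\alpha$ and $h^{g-1}\alpha$ are holomorphic on $S$. Hence the functions $|f_i(x)|^{g-1}(1-|x|^2)$ are $\Gamma$-invariant and bounded, and
\[\|z(x)\|=O\big(e^{d(0,x)/(g-1)}\big).\]
The same invariance shows that the points $z(\gamma x)$ form an unbounded subset of the line of slope $h(q(x))$. Thus $Z=\C^2$. The variety $V$ of pairs $(\zeta,s)$ such that $\zeta$ lies on the line through the origin of slope $2h(s)$ is dominant. However, $V\cap E$ lies over the finite set $h^{-1}\{0,\infty\}$.
\end{exmp}

\subsection{Finite correspondences}
To prove density, we must find a point of $V\cap E$ outside a given proper Zariski closed set $Y\subset V$.

\begin{lem}\label{lem:finite}
Let $V$ be dominant and let $Y\subsetneq V$ be Zariski closed. There are a dominant subvariety $V'\subset V$ and a polynomial $P$, not identically zero on $Z$, such that the part of $V'$ over $Z_0:=Z\setminus\{P=0\}$ is a finite \'etale cover of $Z_0$ and is disjoint from $Y$.
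\end{lem}

\begin{proof}
Let $V'$ be the closure of a closed point of the generic fiber of $V\setminus Y\to Z$. Then $V'\to Z$ is dominant and generically finite, so it is finite \'etale over a dense open set. Since $\dim(V'\cap Y)<\dim Z$, we may shrink this set to a principal open set that avoids $\pi(V'\cap Y)$.
\end{proof}

\section{Boundaries and Contracting Sequences}\label{sec:boundary}

\subsection{Two maximum principles}
All norms are Euclidean.

\begin{lem}\label{lem:max}
If $F\colon\Omega\to\C^r$ is holomorphic and $\|F\|$ attains its supremum, then $F$ is constant.
\end{lem}

\begin{proof}
Let $v$ be a value of $F$ of maximal norm. The function $\langle F,v\rangle$ attains its maximum modulus, so it is the constant $\|v\|^2$. Therefore $\|F-v\|^2=\|F\|^2-\|v\|^2\leq0$.
\end{proof}

The proof of the next lemma is the argument of \cite{Lin88}.

\begin{lem}\label{lem:orbit}
If $F\colon\Omega\to\C^r$ is holomorphic and bounded, then $\sup_{\gamma\in\Gamma}\|F(\gamma o)\|=\sup_\Omega\|F\|$.
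\end{lem}

\begin{proof}
By the Cauchy estimates, the maps $F\circ\gamma$ are locally equicontinuous. So $M(x):=\sup_\gamma\|F(\gamma x)\|$ is continuous, bounded, plurisubharmonic and $\Gamma$-invariant. It descends to a continuous function on $S$.

Over the smooth locus $S^{\mathrm{sm}}$, the map $q$ is locally a finite branched covering. The descended function is therefore plurisubharmonic locally off a nowhere dense analytic subset of $S^{\mathrm{sm}}$, and by continuity on all of $S^{\mathrm{sm}}$. Being bounded, it extends to a plurisubharmonic function on a smooth projective compactification of $S^{\mathrm{sm}}$, so it is constant. Hence $\|F(x)\|\leq M(x)=M(o)$ for all $x$.
\end{proof}

\subsection{The Shilov boundary}
Assume in this subsection that $z$ is bounded.

\begin{defn}
The \emph{Shilov boundary} of $\overline{z(\Omega)}$ is its smallest closed subset on which every polynomial attains its maximum modulus over $\overline{z(\Omega)}$.

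We write $\Lambda$ for the set of $\zeta\in\C^N$ such that $z\circ\gamma_k$ converges locally uniformly to the constant map $\zeta$ for some sequence $\gamma_k\in\Gamma$.
\end{defn}

A diagonal argument shows that $\Lambda$ is a closed subset of $\overline{z(\Omega)}$.

\begin{prop}\label{prop:shilov}
The set $\Lambda$ contains the Shilov boundary of $\overline{z(\Omega)}$ and is Zariski dense in $Z$.
\end{prop}

\begin{proof}
Both claims follow if we show that $\sup_\Lambda|p|=1$ for every polynomial $p$ with $\sup_\Omega|p\circ z|=1$. For $m\geq1$, put
\[F:=(p\circ z)^m\cdot(1,z_1,\dots,z_N).\]
Then $\sup\|F\|\geq1$. By Lemma \ref{lem:orbit}, there are $\gamma_k\in\Gamma$ with $\|F(\gamma_ko)\|\to\sup\|F\|$. By Montel's theorem, we may assume that $z\circ\gamma_k$ converges locally uniformly to a holomorphic map $z_\infty$.

The norm of $(p\circ z_\infty)^m\cdot(1,z_\infty)$ is at most $\sup\|F\|$, with equality at $o$. By Lemma \ref{lem:max}, this map is a nonzero constant. Dividing by its first coordinate shows that $z_\infty$ is a constant $\zeta_m\in\Lambda$. With $R:=\sup\|z\|$ we get $|p(\zeta_m)|^m(1+R^2)^{1/2}\geq1$. Now let $m\to\infty$.
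\end{proof}

\subsection{Maps of subexponential growth}
For unbounded maps we work projectively and maximize a penalized norm, in the manner of Ekeland's variational principle \cite{Eke74}.

\begin{prop}\label{prop:ekeland}
Suppose that $S$ is projective, and let $F\colon\Omega\to\C^r$ be subexponential and not identically zero. There are $\gamma_k\in\Gamma$ and $\lambda_k>0$ such that $\lambda_k\,F\circ\gamma_k$ converges locally uniformly to a nonzero constant.
\end{prop}

\begin{proof}
There is a compact set $K$ with $\Gamma K=\Omega$, and closed balls for $d$ are compact. The function $\|F(x)\|e^{-d(o,x)/k}$ tends to zero at infinity, so it attains a positive maximum at some point $x_k$. The triangle inequality gives
\[\|F(x)\|\leq\|F(x_k)\|\,e^{d(x,x_k)/k}\qquad(x\in\Omega).\]
Write $x_k=\gamma_ky_k$ with $y_k\in K$, and set $F_k:=F\circ\gamma_k/\|F(x_k)\|$. Then $\|F_k(y)\|\leq e^{d(y,y_k)/k}$ and $\|F_k(y_k)\|=1$. Along a subsequence, $y_k$ converges and $F_k$ converges locally uniformly. The limit map has norm at most $1$, with equality at $\lim y_k$. It is constant by Lemma \ref{lem:max}.
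\end{proof}

\section{Proofs of Theorems \ref{thm:bounded} and \ref{thm:subexp}}\label{sec:proofs}

Since $q$ may be ramified and our correspondences are multivalued, we use the following form of Rouch\'e's theorem. Write $B_\rho$ for the open ball of radius $\rho$ about the origin of $\C^n$.

\begin{lem}\label{lem:rouche}
Let $T$ be a closed analytic subset of $B_1\times B_1$ that is contained in $B_1\times B_{1/4}$ and projects onto the first factor. Then $T$ meets the diagonal.
\end{lem}

\begin{proof}
Let $T':=\{(x,y)\in T:\|x-y\|<1/2\}$. On $T'$ we have $\|x\|<3/4$ and $\|y\|<1/4$, so the map $T'\to B_{1/2}$ given by $(x,y)\mapsto x-y$ is proper. Its fibers are compact analytic sets in $B_1\times B_1$, hence finite. By Remmert's proper mapping theorem, its image is an analytic subset of $B_{1/2}$ of dimension $\dim T'$. The first projection of $T'$ contains $B_{1/4}$, so $\dim T'\geq n$. The image is thus all of $B_{1/2}$, and in particular contains $0$.
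\end{proof}

\begin{prop}\label{prop:coincidence}
Let $O$ be an open neighborhood of $x_0\in\Omega$, and let $S'$ be an open neighborhood of $s:=q(x_0)$. Let $A_k\subset O\times S'$ be closed analytic sets that project onto $O$. Assume that, for every neighborhood $S''$ of $s$, we have $A_k\subset O\times S''$ for all large $k$. Then for large $k$ there are points $x_k$ with $(x_k,q(x_k))\in A_k$, and $x_k\to x_0$.
\end{prop}

\begin{proof}
Choose coordinates centered at $x_0$ in which $\overline{B_1}\subset O$, $q(\overline{B_1})\subset S'$ and $\overline{B_1}\cap q^{-1}(s)=\{x_0\}$. As $q$ is open, the set
\[S'':=q(B_{1/4})\setminus q\big(\overline{B_1}\setminus B_{1/4}\big)\]
is an open neighborhood of $s$. Once $A_k\subset O\times S''$, Lemma \ref{lem:rouche} applies to
\[T_k:=\{(x,y)\in B_1\times B_1:(x,q(y))\in A_k\}\]
and gives a point $x_k\in B_1$ with $(x_k,q(x_k))\in A_k$. Since $q(x_k)\to s$, we have $x_k\to x_0$.
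\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $V_0$ be the set of smooth points of $V$ that lie over smooth points of $Z$ and at which $\pi$ is a submersion. It is Zariski open and dense in $V$.

Let $(\zeta,s)\in V_0$ with $\zeta\in\Lambda$. There are a neighborhood $W$ of $\zeta$ in $Z$ and a holomorphic map $a\colon W\to S$ with $a(\zeta)=s$ whose graph lies in $V$. Choose $\gamma_k$ with $z\circ\gamma_k\to\zeta$, a point $x_0\in q^{-1}(s)$, and a relatively compact open neighborhood $O$ of $x_0$. For large $k$ the maps $a\circ z\circ\gamma_k$ are defined on $O$, and they converge uniformly to $s$. Applying Proposition \ref{prop:coincidence} to their graphs, we find $x_k\to x_0$ with
\[q(\gamma_kx_k)=q(x_k)=a(z(\gamma_kx_k)).\]
The points $(z(\gamma_kx_k),q(\gamma_kx_k))$ lie in $V\cap E$ and converge to $(\zeta,s)$.

So the Euclidean closure of $V\cap E$ contains $V_0\cap\pi^{-1}(\Lambda)$. By Proposition \ref{prop:shilov}, this gives the second assertion. If $Y\subsetneq V$ is Zariski closed, then $\pi(V_0\setminus Y)$ contains a dense Zariski open subset of $Z$, so it meets $\Lambda$. Hence $V\cap E\not\subset Y$.
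\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subexp}]
Let $Y\subsetneq V$ be Zariski closed. Take $V'$, $P$ and $Z_0$ from Lemma \ref{lem:finite}, and let $e$ be the degree of $V'\to Z$.

Embed $S$ in a projective space. The Chow form of a cycle $s_1+\dots+s_e$ on $S$ is the product of the linear forms, in the dual variables, whose coefficients are the homogeneous coordinates of the $s_i$. It defines a continuous injection of the compact space $\operatorname{Sym}^eS$ into a projective space, which is therefore a homeomorphism onto its image. The Chow form of the fiber $V'_\zeta$ depends rationally on $\zeta$. After replacing $P$ by a multiple, we may assume that it is given on $Z_0$ by a vector $c(\zeta)$ of polynomials with no common zero there.

The map $F:=(P\cdot c)\circ z$ is subexponential. It is not identically zero, because $z(\Omega)$ is Zariski dense in $Z$. Let $\gamma_k$ be given by Proposition \ref{prop:ekeland}. On any compact subset of $\Omega$, the map $F\circ\gamma_k$ has no zero for large $k$, so $z\circ\gamma_k$ takes values in $Z_0$ there. Moreover, the projective class of $c(z(\gamma_kx))$ converges to a constant. Thus the cycles $V'_{z(\gamma_kx)}$ converge, locally uniformly in $x$, to a single cycle $\Sigma\in\operatorname{Sym}^eS$.

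Choose a point $s$ of $\Sigma$ and an open neighborhood $S'$ of $s$ whose closure contains no other point of $\Sigma$. Let $O$ be a relatively compact open neighborhood of some $x_0\in q^{-1}(s)$. For large $k$, the sets
\[A_k:=\{(x,s')\in O\times S':(z(\gamma_kx),s')\in V'\}\]
satisfy the hypotheses of Proposition \ref{prop:coincidence}. We obtain points $(z(\gamma_kx_k),q(\gamma_kx_k))$ of $V'\cap E$. They lie over $Z_0$, hence outside $Y$.
\end{proof}

We close this section with automorphic forms. Suppose that $z$ is the inclusion of a bounded domain $\Omega\subset\C^n$, that $\Gamma$ acts freely, and that $S$ is projective. The canonical bundle $K_S$ is then ample \cite{Kod54}. Let $L$ be its total space and $L^\times$ the complement of the zero section. Define $\hat q\colon\Omega\to L^\times$ by letting $\hat q(x)$ be the element over $q(x)$ that pulls back to $dx_1\wedge\dots\wedge dx_n$ at $x$. If $J_\gamma$ is the Jacobian determinant of $\gamma$, then
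\[\hat q(\gamma x)=J_\gamma(x)\,\hat q(x).\]
Every holomorphic function $f$ with $f(\gamma x)J_\gamma(x)^m=f(x)$ for all $\gamma$ is the pullback under $\hat q$ of a regular function on $L^\times$.

\begin{cor}\label{cor:forms}
In this situation, let $V\subset\C^n\times L^\times$ be an irreducible variety of dimension at least $n+1$ that dominates $\C^n$. Then $V$ meets the graph of $\hat q$ in a Zariski dense subset of $V$.
\end{cor}

\begin{proof}
We first note that every closed irreducible algebraic curve $C\subset L$ meets the zero section. This is clear if $C$ is a fiber or lies in the zero section. Otherwise, $K_S$ has positive degree on the smooth projective model of $C$. The tautological rational section then has a zero, which maps to a point of $C$ because $C$ is closed.

Let $Y\subsetneq V$ be Zariski closed. The closure of a suitable curve in the generic fiber is an irreducible variety $V'\subset V$ of dimension $n+1$ that dominates $\C^n$ and is not contained in $Y$. Let $\overline{V'}$ be its closure in $\C^n\times L$, and let $D':=\overline{V'}\setminus V'$ be the part in the zero section. Then $\dim D'\leq n$, and $D'$ dominates $\C^n$ by the first paragraph. The closure of $V'\cap Y$ meets $D'$ in dimension less than $n$. By Proposition \ref{prop:shilov}, there is $\zeta\in\Lambda$ over which the fiber of $D'$ is finite, non-empty and disjoint from that closure.

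Let $(\zeta,0_s)$ be a point of this fiber. Write $s=q(x_0)$, and let $\sigma$ be the local section of $L^\times$ with $\sigma\circ q=\hat q$ near $x_0$. Nearby points of $\C^n\times L$ have the form $(\zeta',t\sigma(s'))$. The point $(\zeta,0_s)$ is isolated in its fiber under the map $(\zeta',t)$ from $\overline{V'}$ to $\C^{n+1}$, and both spaces have pure dimension $n+1$. So this map is locally finite and surjective. In other words, for a small neighborhood $S'$ of $s$, the set
\[\{s'\in S':(\zeta',t\sigma(s'))\in\overline{V'}\}\]
is non-empty for $(\zeta',t)$ near $(\zeta,0)$, and it shrinks to $s$ as $(\zeta',t)\to(\zeta,0)$.

Choose $\gamma_k$ converging to $\zeta$ locally uniformly. Then $J_{\gamma_k}\to0$ locally uniformly. For a small neighborhood $O$ of $x_0$, Proposition \ref{prop:coincidence} applies to
\[A_k:=\{(x,s')\in O\times S':(\gamma_kx,\,J_{\gamma_k}(x)\sigma(s'))\in\overline{V'}\}.\]
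It gives points $(\gamma_kx_k,\hat q(\gamma_kx_k))\in V'$ converging to $(\zeta,0_s)$. For large $k$ they lie outside $Y$.
\end{proof}

\section{Iterated Integrals}\label{sec:iterated}

Throughout this section $z$ is a logarithmic iterated integral. The fibers of $V'$ may now tend to the boundary of $S$ as their base point goes to infinity, so the contraction has to be quantitative.

\subsection{Unipotent monodromy}
We have $z(\gamma x)=\rho(\gamma)z(x)$, where $\rho(\gamma):=z(\gamma o)$ is a homomorphism from $\Gamma$ to the group $\mathcal N$ of unipotent upper triangular matrices. Let $U\subset\mathcal N$ be the Zariski closure of $\rho(\Gamma)$.

Given $\bar s\in\overline S$, choose coordinates $\tau_1,\dots,\tau_n$ centered at $\bar s$, defined on a neighborhood of the closed unit polydisk, in which $D=\{\tau_1\cdots\tau_l=0\}$. Here $l=0$ if $\bar s\in S$. Put
\[H:=\{y\in\C^n:\operatorname{Re}y_i<0\text{ for }i\leq l,\ |y_i|<1\text{ for }i>l\}.\]
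Let $\varphi\colon H\to\Omega$ be a lift of the map $y\mapsto(e^{y_1},\dots,e^{y_l},y_{l+1},\dots,y_n)$ from $H$ to $S$. The pullback of $\omega$ to the convex set $H$ has bounded coefficients. Since $\omega$ is strictly upper triangular, Picard iteration along line segments stops after $r-1$ steps. This gives
\begin{equation}\label{eq:growth}
\|z(\varphi(y))\|=O\big((1+\|y\|)^{r-1}\big)\qquad(y\in H).
\end{equation}

\begin{lem}
We have $Z=U$.
\end{lem}

\begin{proof}
Since $\rho(\Gamma)\subset z(\Omega)$, we have $U\subset Z$. Let $f$ be a regular function on $\mathcal N$ that is invariant under left multiplication by $U$. Then $f\circ z$ descends to a holomorphic function on $S$. By \eqref{eq:growth}, it grows near $D$ at most like a power of $\sum_{i\leq l}\big|\log|\tau_i|\big|$. So it extends holomorphically to $\overline S$ and is constant. Homogeneous spaces of unipotent groups are affine, so such functions $f$ separate the cosets of $U$. Hence $z(\Omega)\subset Uz(o)=U$.
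\end{proof}

\begin{prop}\label{prop:dilation}
There are a basis $e_1,\dots,e_\nu$ of $\Lie(U)$ and positive integers $w_1,\dots,w_\nu$ such that the isomorphisms of varieties
\[\delta_t\colon\C^\nu\to U,\qquad\delta_t(\xi):=\exp\Big(\sum_it^{w_i}\xi_ie_i\Big)\qquad(t\in\C^\times),\]
have the following properties.
\begin{enumerate}
\item There is a compact set $K\subset U$ such that, for all $t>0$ and $\xi\in\R^\nu$, some $\gamma\in\Gamma$ satisfies $\rho(\gamma)\in\delta_t(\xi)K$.
\item For each $\xi\in\C^\nu$ there is $C>0$ such that, for all $t\geq1$ and $u\in U$, the point $\xi'$ defined by $\delta_t(\xi')=\delta_t(\xi)u$ satisfies $\|\xi'-\xi\|\leq Ct^{-1}\|u\|^C$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathfrak u_\R$ be the real Lie algebra generated by $\log\rho(\Gamma)$, and put $U_\R:=\exp\mathfrak u_\R$. By a theorem of Malcev, a closed subgroup of a simply connected nilpotent Lie group is cocompact if it lies in no proper connected closed subgroup \cite[Chapter II]{Rag72}. Applied to the Euclidean closure of $\rho(\Gamma)$, this gives a compact set $K\subset U_\R$ with $U_\R=\rho(\Gamma)K^{-1}$.

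The complex span of $\mathfrak u_\R$ is the Lie algebra of an algebraic subgroup of $U$ containing $\rho(\Gamma)$, so it equals $\mathfrak u:=\Lie(U)$. It follows that each term of the lower central series of $\mathfrak u_\R$ spans the corresponding term of the lower central series $\mathfrak u=\mathfrak u^1\supset\mathfrak u^2\supset\cdots$. We can therefore choose a complex basis $e_i$ of $\mathfrak u$ inside $\mathfrak u_\R$, and weights $w_i\geq1$, such that $\mathfrak u^w$ is spanned by the $e_i$ with $w_i\geq w$. For real $t$ and $\xi$ we have $\delta_t(\xi)\in U_\R$, which proves (1).

For (2), set $X:=\sum_it^{w_i}\xi_ie_i$. By the Baker--Campbell--Hausdorff formula, $\log(e^Xu)-X$ is a fixed finite linear combination of iterated brackets of $X$ and $\log u$, each involving $\log u$ at least once. Since $[\mathfrak u^a,\mathfrak u^b]\subset\mathfrak u^{a+b}$, its $e_i$-coordinate has degree at most $w_i-1$ in $t$. The coefficients are polynomials in $\xi$ and the entries of $u$. This coordinate equals $t^{w_i}(\xi_i'-\xi_i)$, and (2) follows.
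\end{proof}

\subsection{Proof of Theorem \ref{thm:iterated}}
If $U$ is trivial then $E=Z\times S$, so we assume $\nu\geq1$. Let $V$ be dominant, let $Y\subsetneq V$ be Zariski closed, and take $V'$, $P$ and $Z_0$ from Lemma \ref{lem:finite}. We begin by parametrizing a branch of $V'$ at infinity.

\begin{lem}\label{lem:puiseux}
There are an integer $m\geq1$, a point $\xi^0\in\R^\nu$, and a holomorphic map $a$ from a polydisk about $(0,\xi^0)\in\C\times\C^\nu$ to $\overline S$, such that for $\eta\neq0$ the point
\[\big(\delta_{\eta^{-m}}(\xi),\,a(\eta,\xi)\big)\]
belongs to $V'$ and lies over $Z_0$.
\end{lem}

\begin{proof}
The polynomial $P(\delta_t(\xi))$ is nonzero. Let $P_0(\xi)$ be its leading coefficient in $t$, and let $\Delta$ be a small polydisk about a real point at which $P_0\neq0$. For some $\varepsilon_0>0$, we have $\delta_{1/\varepsilon}(\xi)\in Z_0$ whenever $0<|\varepsilon|<\varepsilon_0$ and $\xi\in\Delta$. The pullback of $V'$ to this product of a punctured disk and a polydisk is a finite unramified covering. It therefore acquires a section after a substitution $\varepsilon=\eta^m$. This defines $a$ for $\eta\neq0$, with values in $S$.

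The ratios of the projective coordinates of $a$ are single-valued algebraic functions of $(\eta,\xi)$. So $a$ extends meromorphically across $\eta=0$, and the extension is holomorphic off an analytic set of codimension at least two. That set meets $\{0\}\times\Delta$ in a proper analytic subset, which cannot contain all the real points. Choose a real point $(0,\xi^0)$ outside it and shrink the polydisk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iterated}]
Take $m$, $\xi^0$ and $a$ from Lemma \ref{lem:puiseux}. Choose the coordinates $\tau_i$ and the map $\varphi\colon H\to\Omega$ at the point $\bar s:=a(0,\xi^0)$. Shrink the domain of $a$ so that $a$ takes values in the unit polydisk of this chart.

For $i\leq l$, the function $\tau_i\circ a$ vanishes at $(0,\xi^0)$ and has no zero with $\eta\neq0$. Hence $\tau_i\circ a=\eta^{b_i}e^{h_i}$, with $b_i$ a positive integer and $h_i$ holomorphic. For $i>l$, put $b_i:=0$ and $h_i:=\tau_i\circ a$. Write $b=(b_i)$ and $h=(h_i)$, and let $B\subset\C^n$ be the closed ball of radius $1/2$ about $h(0,\xi^0)$. For small real $\eta>0$, we have $b\log\eta+v\in H$ for all $v\in B$.

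Put $t:=\eta^{-m}$. By Proposition \ref{prop:dilation}(1), there is $\gamma_\eta\in\Gamma$ with $\rho(\gamma_\eta)\in\delta_t(\xi^0)K$. For $v\in B$, set
\[x_\eta(v):=\gamma_\eta\,\varphi(b\log\eta+v).\]
By \eqref{eq:growth}, we have $z(x_\eta(v))=\delta_t(\xi^0)u$ with $u\in U$ and $\|u\|=O(|\log\eta|^{r-1})$, uniformly in $v$. Define a continuous map $\xi_\eta\colon B\to\C^\nu$ by $z(x_\eta(v))=\delta_t(\xi_\eta(v))$. Proposition \ref{prop:dilation}(2) gives
\[\sup_{v\in B}\|\xi_\eta(v)-\xi^0\|=O\big(\eta^m|\log\eta|^{C(r-1)}\big),\]
which tends to zero with $\eta$.

For small $\eta$, the map $v\mapsto h(\eta,\xi_\eta(v))$ is therefore defined on $B$ and sends $B$ into itself. By Brouwer's theorem it has a fixed point $v$. Put $x:=x_\eta(v)$ and $\xi:=\xi_\eta(v)$. The coordinates of $q(x)$ are $\eta^{b_i}e^{v_i}$ for $i\leq l$ and $v_i$ for $i>l$. Since $v=h(\eta,\xi)$, these are the coordinates of $a(\eta,\xi)$. Thus
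\[(z(x),q(x))=\big(\delta_{\eta^{-m}}(\xi),\,a(\eta,\xi)\big).\]
This is a point of $V'\cap E$ over $Z_0$, so it lies outside $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:semiabelian}]
Compactify $G$ as a bundle of products of projective lines over its abelian quotient. The boundary has simple normal crossings, and a basis $\omega_1,\dots,\omega_n$ of the invariant $1$-forms has at most logarithmic poles along it. Let $\omega$ be the square matrix whose first row is $(0,\omega_1,\dots,\omega_n)$ and whose other rows vanish. Then $d\omega=0$ and $\omega\wedge\omega=0$. Take $\Omega=\Lie(G)$, $q=\exp_G$ and $o=0$. The nonconstant entries of $z$ are linear coordinates on $\Lie(G)$. So $z$ identifies $\Lie(G)$ with $Z$ and the graph of $\exp_G$ with $E$, and Theorem \ref{thm:iterated} applies.
\end{proof}

\begin{thebibliography}{AKM23}

\bibitem[Asl26]{Asl26} V. Aslanyan, \emph{Modular Existential Closedness}, arXiv:2610.35409 (2026).

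\bibitem[AKM23]{AKM23} V. Aslanyan, J. Kirby and V. Mantova, \emph{A geometric approach to some systems of exponential equations}, Int. Math. Res. Not. (2023), arXiv:2105.12679.

\bibitem[BM17]{BM17} W. D. Brownawell and D. W. Masser, \emph{Zero estimates with moving targets}, J. Lond. Math. Soc. \textbf{95} (2017).

\bibitem[Eke74]{Eke74} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974).

\bibitem[EH21]{EH21} S. Eterovi\'c and S. Herrero, \emph{Solutions of equations involving the modular $j$ function}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem[EZ21]{EZ21} S. Eterovi\'c and R. Zhao, \emph{Algebraic varieties and automorphic functions}, arXiv preprint (2021).

\bibitem[Gal23]{Gal23} F. Gallinaro, \emph{Exponential sums equations and tropical geometry}, Selecta Math. \textbf{29} (2023), arXiv:2203.13767.

\bibitem[Gri71]{Gri71} P. A. Griffiths, \emph{Complex-analytic properties of certain Zariski open sets on algebraic varieties}, Ann. of Math. \textbf{94} (1971).

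\bibitem[IT92]{IT92} Y. Imayoshi and M. Taniguchi, \emph{An Introduction to Teichm\"uller Spaces}, Springer, 1992.

\bibitem[Kod54]{Kod54} K. Kodaira, \emph{On K\"ahler varieties of restricted type}, Ann. of Math. \textbf{60} (1954).

\bibitem[Lin88]{Lin88} V. Ya. Lin, \emph{Liouville coverings of complex spaces, and amenable groups}, Math. USSR-Sb. \textbf{60} (1988).

\bibitem[LS84]{LS84} T. Lyons and D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. \textbf{19} (1984).

\bibitem[MM23]{MM23} V. Mantova and D. Masser, \emph{Polynomial-exponential equations -- some new cases of solvability}, arXiv:2303.05592 (2023).

\bibitem[Rag72]{Rag72} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem[Zil05]{Zil05} B. Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic \textbf{132} (2005).

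\end{thebibliography}

\end{document}
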